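\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
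\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Orthogonal representations of twisted forms of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the invariant quadratic form on every absolutely irreducible orthogonal representation of a simple group of inner type whose Weyl group contains $-1$, over any field of characteristic $\ne 2$. It expresses the form as an explicit linear combination of finitely many basic forms, which do not depend on the representation. For $E_8$ there are three. In characteristic zero, the coefficients come from a version of Weyl's character formula with values in the Witt ring of $\Q$.
\end{abstract}

\maketitle

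An absolutely irreducible orthogonal representation of an algebraic group carries only one invariant quadratic form up to scalars, and one would like to know its isomorphism class. Garibaldi \cite{Ga1} found it for groups of type $A_1$. His answer is linear in the norm form of a quaternion algebra, with coefficients made of binomial coefficients. We obtain an answer of the same shape for inner forms of all the simple groups whose representations are self-dual: types $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ and $G_2$.

Throughout, $k$ is a field of characteristic $\ne 2$ with prime field $k_0$. The dimensions of our forms are those of the representations, so we compute in the Witt ring $W(k)$. We follow the notation of \cite{Lam}.

Let $G$ be a split simple group with maximal torus $T$, character lattice $X$, roots $\Phi$ and Weyl group $\cW$. The simple module $L(\la)$ over $k_0$ has a contravariant form $b$, normalized to take the value $1$ on a highest weight vector. We write
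\[
[\la:\mu] \in W(k_0)
\]
for the class of $b$ on the weight space $L(\la)_\mu$. In type $A_1$ these classes are the binomial coefficients just mentioned.

Suppose that $-1 \in \cW$. The Chevalley involution is then conjugation by an element $\theta$ of $G$. The central element $\theta^2$ acts trivially on every orthogonal $L(\la)$, so we divide by it and assume that $\theta^2 = 1$. Now $q_\la(v,v') := b(v,\theta v')$ is a $G$-invariant symmetric form on $L(\la)$, and twisting by a $G$-torsor $E$ over $k$ gives a form $q_\la(E)$. Up to a scalar, every form that we want arises in this way, see Remark \ref{all}.

Let $\cC$ be the set of $\cW$-orbits in $X/2X$. Its cardinality is the number of conjugacy classes of elements of order at most $2$ in $G$. For $c \in \cC$, we write $\mu \in c$ if the image of $\mu \in X$ lies in $c$, and we put $g_c := \gcd\{\, |\cW\mu| : \mu \in c \,\}$.

\begin{specthm}[$-1 \in \cW$] \label{REP}
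There are Witt invariants $\beta_c$ of $G$, for $c \in \cC$, such that
\[
q_\la(E) = \sum_{c \in \cC} \Biggl( \sum_{\substack{\mu \in c \\ \text{\rm dominant}}} \frac{|\cW\mu|}{g_c}\, [\la:\mu] \Biggr) \beta_c(E) \quad \text{in $W(k)$}
\]
for every dominant $\la \in X$ and every $G$-torsor $E$. Each $\beta_c$ is a $W(k_0)$-linear combination of finitely many $q_\la$, specified by \eqref{beta}. If $k_0 = \Q$, the $\beta_c$ are linearly independent over $\Z$, so their number cannot be reduced.
\end{specthm}

The class of $0$ has $\beta_c = 1$. For $\PGL_2$ the only other basic form is $\qf{2}(Q - 2)$, where $Q$ is the quaternion norm, and we recover the formula of \cite{Ga1}. For $E_8$ in characteristic zero, \emph{every $q_\la$ is an explicit $W(\Q)$-linear combination of $1$, $q_{248}$ and $q_{3875}$}, where the subscripts are dimensions. These and other cases appear in \S\ref{examples}.

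The coefficients can be computed in closed form in characteristic zero, for all root systems. Fix a $\cW$-invariant rational inner product on $X$, and let $\rho$ be half the sum of the positive roots. Put $\ell_\alpha := (\alpha,\alpha)/2$ and $\gamma(\nu) := \frac12(|\la+\rho|^2 - |\nu+\rho|^2)$. For $\Sigma \subseteq \Phi^+$, let $\ell_\Sigma$ and $e^{-\Sigma}$ be the products of the $\ell_\alpha$ and of the $e^{-\alpha}$ over $\alpha \in \Sigma$. With $\Phi_w := \Phi^+ \cap w\Phi^-$, define
\begin{gather*}
\Delta := \prod_{\alpha > 0} (1 - \qf{\ell_\alpha} e^{-\alpha}), \qquad
\Delta_\odd := \sum_{|\Sigma| \text{ odd}} \qf{\ell_\Sigma} e^{-\Sigma}, \\
N := \sum_{w \in \cW} \det(w) \qf{\ell_{\Phi_w}} e^{w(\la+\rho)-\rho}.
\end{gather*}
We work with formal series over $W(\Q)$ supported in weights $\le \la$. Let $\Gamma$ be the operator that multiplies $e^\nu$ by $\qf{\gamma(\nu)} - 1$ if $\gamma(\nu) > 0$ and by $0$ otherwise. Let $R$ be the composite operator $\Delta^{-1} \Gamma \Delta_\odd$.

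\begin{specthm}[$\chr k = 0$] \label{WEYL}
For every dominant $\la$, we have
\[
\sum_\mu [\la:\mu]\, e^\mu = (1 + R + R^2)\, \Delta^{-1} N.
\]
\end{specthm}

Taking signatures gives back Weyl's character formula.

For the remaining types $A_n$ ($n \ge 2$), $D_{2n+1}$ and $E_6$, our result is partial. A torsor under $\Aut(G)$ has a discriminant $d$: the twisted group becomes of inner type over $k(\sqrt{d})$.

\begin{specthm}[$-1 \notin \cW$] \label{OTHER}
Let $G$ be adjoint, let $\la$ be self-dual, and let $E$ be an $\Aut(G)$-torsor of discriminant $d$. Replace $\cW$ by $\pm\cW$, and let $\mu$ run over representatives of the $\pm\cW$-orbits. Then the formula in Theorem \ref{REP} holds modulo $\qf{1,d}W(k)$. In particular, it holds exactly for all inner forms if $-1$ is a square in $k$.
\end{specthm}

We do not determine the multiple of $\qf{1,d}$ in general. Nor do we treat characteristic $2$, outer forms of type $D_{2n}$, or non-adjoint groups with $-1 \notin \cW$.

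Several related results are known. Serre \cite[\S27]{Se} determined all Witt invariants of quadratic forms, octonion algebras and Albert algebras, and Garrel \cite{Gar} studied those of quaternionic forms. Such results predict the shape of $q_\la$ for the corresponding groups, but not its coefficients. Kalinov, Vogan and Xu \cite{KVX} computed the signatures over $\mathbb{R}$, and Nebe \cite{Ne} computed determinants for symmetrizations of quadratic and hermitian forms. For $E_8$, it is asked in \cite{Ga2} whether the $q_\la$ generate the ring of Witt invariants. We do not settle that question, but Theorem \ref{REP} reduces it to two values of $\la$.

In \S\ref{chars} we reduce Theorems \ref{REP} and \ref{OTHER} to the vanishing of certain virtual forms, and in \S\ref{weyl.pf} we prove Theorem \ref{WEYL}. The main tool is a way to induce such vanishing from subgroups of maximal rank, built in \S\S\ref{euler}--\ref{induction}. It is applied to trace forms in \S\ref{trace}. The proof is completed in \S\ref{rep.pf} for characteristic zero and in \S\ref{charp} for odd characteristic.

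\section{Quadratic characters} \label{chars}

Let $G$ be split semisimple over $\Z$. Its Chevalley involution $\vartheta$ sends $e_\alpha$ to $-e_{-\alpha}$ in a Chevalley basis, inverts $T$, and fixes the Tits representatives $n_w$ of the elements $w \in \cW$. We work in one of two situations.
\begin{enumerate}
\item[(I)] $-1 \in \cW$, and $\vartheta$ is conjugation by some $\theta \in G(\Z)$ with $\theta^2 = 1$. We put $G^+ := G$.
\item[(II)] $-1 \notin \cW$, and $G$ is simple and adjoint. We put $\theta := \vartheta$ and $G^+ := G \rtimes \qf{\theta} = \Aut(G)$.
\end{enumerate}
Write $\cW^+$ for $\pm\cW$, and $m_\mu \in \Z[X]$ for the sum of the $e^{\mu'}$ with $\mu' \in \cW^+\mu$.

Let $S$ be a $k_0$-subgroup of $G^+$ containing $T$ and $\theta$. Write $\cW_S \subseteq \cW^+$ for $N_S(T)/T$, and $W(S)$ for the Witt ring of orthogonal representations of $S$ over $k_0$. Twisting by an $S$-torsor $E$ over $k$ is a ring homomorphism $W(S) \to W(k)$, written $y \mapsto y(E)$. We call $y$ \emph{negligible} if $y(E) = 0$ for all $k/k_0$ and all $E$.

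On an orthogonal representation $(V,q)$ of $S$, the form $b(v,v') := q(v,\theta v')$ is symmetric and nondegenerate, and distinct weight spaces are orthogonal for it. Define
\[
\ch(V,q) := \sum_\mu [V_\mu, b]\, e^\mu \in W(k_0)[X].
\]
This is zero if $V$ is metabolic, so it gives a ring homomorphism on $W(S)$. Its values are $\cW_S$-invariant, because $\theta$ and the $n_w$ commute with $\theta$.

In case (II), let $s \in W(G^+)$ be the sign character with the form $\qf{1}$. In case (I), put $s := \qf{-1}$ and $d := -1$. In both cases $\ch s = -1$ and $s(E) = \qf{d}$.

\begin{lem} \label{ch.lem}
The map $\ch \colon W(G^+) \to W(k_0)[X]^{\cW^+}$ is surjective, and its kernel is generated by $1+s$. In case \textup{(I)} it is bijective.
\end{lem}

\begin{proof}
In case (I), the simple modules are the $L(\la)$. They carry the forms $q_\la$, and $\ch q_\la = \sum [\la:\mu] e^\mu$.

In case (II), a self-dual $L(\la)$ extends to $G^+$ in two ways. We choose the one in which $\theta$ agrees with $n_{w_0}$ on the highest weight line, where $w_0$ is the longest element. This is possible because $n_{w_0}^2$ is central, hence trivial. The definition and the character of $q_\la$ are then as before, and the other extension gives $sq_\la$. The remaining simple modules are the sums $L(\la) \oplus L(\la)^\vartheta$ for $\la$ not self-dual, with $\theta$ exchanging the summands. Such a module has the invariant form $u_\la$ whose associated contravariant form is $b \oplus b$, and $su_\la = -u_\la$.

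All these modules are absolutely simple, and an orthogonal module with no totally isotropic submodule is semisimple. So the $q_\la$ and $u_\la$ span $W(G^+)/(1+s)$ over $W(k_0)$. Their characters are $m_\la$ plus lower terms, and therefore form a basis of $W(k_0)[X]^{\cW^+}$.
\end{proof}

The description of $W(G)$ by simple modules is standard, compare \cite{Zi}. We can now define the basic forms. For $c \in \cC$, choose weights $\mu_i \in c$ and integers $a_i$ with $\sum a_i |\cW^+\mu_i| = g_c$. Let $\beta_c \in W(G^+)$ satisfy
\begin{equation} \label{beta}
\ch \beta_c = \sum_i a_i m_{\mu_i}.
\end{equation}
Let $K$ consist of the elements of $\Z[X]^{\cW^+}$ whose coefficients sum to zero on every coset of $2X$. It is the direct sum of the groups
\[
K_c := \Bigl\{\, \sum_{\mu \in c} a_\mu m_\mu : \sum a_\mu |\cW^+\mu| = 0 \,\Bigr\}.
\]
Most of the paper is spent proving the following.

\begin{prop} \label{KEY}
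If $G$ is simple, every element of $K$ is the character of a negligible element of $W(G^+)$.
\end{prop}

\begin{rmk} \label{all}
Let $V'$ be an absolutely irreducible orthogonal representation, with highest weight $\la$, of a simple $k$-group $G'$ of inner type with $-1 \in \cW$. Take the split group $G$ with $X = \Z\Phi + \Z\la$; it satisfies (I). As $2\la \in \Z\Phi$, the center of $G$ is trivial or is $\mu_2$ acting faithfully on $L(\la)$. The obstruction to lifting the adjoint torsor of $G'$ to $G$ is the Tits class of $\la$, which vanishes because $V'$ is defined over $k$ \cite{Ti}. A lift $E$ twists $L(\la)$ into $V'$, so the form on $V'$ is a scalar multiple of $q_\la(E)$.

Weyl modules are covered as well, since the nondegenerate part of the invariant form on a Weyl module is the form on its simple quotient \cite[\S6]{Ga1}.
\end{rmk}

\section{Proof of Theorem \ref{WEYL}} \label{weyl.pf}

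From here through \S\ref{rep.pf}, the characteristic is zero. The argument in this section is a rational version of the use of the Dirac operator in \cite{KVX}.

Let $C := \bigwedge \mathfrak{n}^- \ot L(\la)$ be the complex computing Lie algebra homology, with boundary $\partial$. Let $\kappa$ be the invariant form on the Lie algebra that induces our inner product. The form $-\kappa(x,\vartheta x')$ on $\mathfrak{n}^-$ has the orthogonal basis $e_{-\alpha}$, with values $1/\ell_\alpha$. Together with $b$, it gives a positive definite form on $C$.

We use two results of Kostant \cite[\S5]{Ko}. First, $\partial\partial^* + \partial^*\partial$ acts on the weight space $C_\nu$ as the scalar $\gamma(\nu)$. Second, if $C_\nu \ne 0$ and $\gamma(\nu) = 0$, then $\nu = w(\la+\rho)-\rho$ for some $w$, and $C_\nu$ is the line spanned by $\bigwedge_{\alpha \in \Phi_w} e_{-\alpha} \ot n_w v_\la$, where $v_\la$ is the highest weight vector. That line has class $\qf{\ell_{\Phi_w}}$.

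For every other weight of $C$ we have $\gamma(\nu) > 0$. The self-adjoint operator $\partial + \partial^*$ has square $\gamma(\nu)$ and changes the parity of the degree, so it is a similarity:
\[
[C_\nu^\even] = \qf{\gamma(\nu)}\, [C_\nu^\odd].
\]
Put $\chi := \sum [\la:\mu] e^\mu$. The coefficient of $e^\nu$ in $\Delta\chi$ is $[C_\nu^\even] - [C_\nu^\odd]$, and in $\Delta_\odd\chi$ it is $[C_\nu^\odd]$. Hence $\Delta\chi = N + \Gamma\Delta_\odd\chi$, that is, $\chi = \Delta^{-1}N + R\chi$.

A product of three elements $\qf{\gamma} - 1$ with $\gamma > 0$ is, up to sign, an indefinite $3$-fold Pfister form over $\Q$. It is isotropic by Meyer's theorem, hence zero. So $R^3 = 0$, and the theorem follows. \qed

\section{An Euler number for forms with poles} \label{euler}

Let $Y$ be a smooth, projective, geometrically irreducible $k$-variety of even dimension $n = 2r$. Let $D = \sum D_i$ be a divisor with simple normal crossings, where each $D_i$ is smooth but need not be connected. Write $t_i$ for a local equation of $D_i$. For a set $J$ of indices, put $D_J := \sum_{i \in J} D_i$ and $t_J := \prod_{i \in J} t_i$.

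A \emph{tame form} is a vector bundle $\cS$ on $Y$ with a symmetric bilinear form $q$, nondegenerate away from $D$, such that for each $j$ the ideal of $j \times j$ minors of $q$ is invertible. We attach to it a quadratic form over $k$. When $D$ is empty and $\cS = \mathcal{O}_Y$, this is the Euler characteristic suggested by Hopkins, Raksit and Serre and studied in \cite{LR, BW}.

Near any point, $\cS$ has an orthogonal basis $f_j$ with $q(f_j,f_j) = u_j t^{a_j}$, where $u_j$ is a unit and $t^{a_j}$ is a monomial in those $t_i$ that vanish at the point. To see this, divide $q$ by a generator of the ideal of its entries, split off a vector whose value is a unit, and repeat. Put $e_j := t^{-\lfloor a_j/2 \rfloor} f_j$. Then
\[
q(e_j,e_j) = u_j t_{J_j}
\]
for some set $J_j$. The $e_j$ span a vector bundle $\cE$ that does not depend on the choices. Indeed, if $\cS^\sharp$ is the dual lattice of $\cS$, then
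\begin{equation} \label{lattice}
\cE = \sum_M \bigl(\cS \cap \cS^\sharp(-2M)\bigr)(M),
\end{equation}
where $M$ runs over the nonnegative integer combinations of the $D_i$.

Put $\cE_J := \cE \cap \cE^\sharp(-D_J)$ and
\[
\cK^p := \sum_J \Omega^p(\log D_J) \ot \cE_J \ \subseteq\ \Omega^p(\log D) \ot \cE.
\]
Locally, $\cE_J$ has the basis $t_{J \setminus J_j} e_j$, so
\begin{equation} \label{local}
\cK^p = \bigoplus_j \Omega^p(\log D_{J_j})\, e_j.
\end{equation}
This shows that the wedge product and $q$ give perfect pairings $\cK^p \times \cK^{n-p} \to \omega_Y$. By Serre duality,
\[
I(\cS) := H^r(Y,\cK^r)
\]
carries a nondegenerate symmetric bilinear form. The construction is canonical and commutes with field extensions.

Now let $\cL$ be a line bundle and $\xi$ a section of $T_Y(-\log D) \ot \cL$. Let $Z$ be the zero set of $\xi$ viewed as a section of $T_Y \ot \cL$. Contraction with $\xi$ defines a complex $C$ with
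\[
C^{-p} := \cK^p \ot \cL^{r-p}.
\]
Since contraction is a derivation, the pairings above give a perfect symmetric pairing $C \ot C \to \omega_Y[n]$. So the hypercohomology $\HH^0(Y,C)$ carries a symmetric form. The next lemma follows \cite[\S2.1]{BW}.

\begin{lem} \label{loc.lem}
The form $I(\cS)$ is Witt equivalent to $\HH^0(Y,C)$, and the latter is the orthogonal sum of the groups $\HH^0_{Z'}(Y,C)$ with supports in the connected components $Z'$ of $Z$. The equivalence is equivariant for any group acting on $Y$, on $C$ and on the pairing.
\end{lem}

\begin{proof}
The spectral sequence $E_1^{-p,i} = H^i(Y,C^{-p}) \Rightarrow \HH^{i-p}(Y,C)$ is compatible with cup products. The pairing is perfect on $E_1$, and the differentials are self-adjoint up to sign. Thus, in total degree $0$, each page is $B^\perp/B$ for the totally isotropic subspace $B$ of boundaries in the previous page. This does not change the Witt class. On $E_1$ and on $E_\infty$, the terms with $p < r$ are totally isotropic and dual to those with $p > r$. The same holds for the filtration on $\HH^0$. Therefore
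\[
[\HH^0(Y,C)] = [E_\infty^{-r,r}] = [E_1^{-r,r}] = [I(\cS)].
\]
All the subspaces used are canonical.

By \eqref{local}, $C$ is locally a sum of Koszul complexes of $\xi$, viewed as a section of the bundles $T_Y(-\log D_{J_j}) \ot \cL$. These sections have no zeros outside $Z$. So $C$ is exact there, which gives the decomposition.
\end{proof}

\begin{lem} \label{van.lem}
If $q$ is hyperbolic over $k(Y)$, then $I(\cS) = 0$ in $W(k)$.
\end{lem}

\begin{proof}
Choose $\cL$ so that $T_Y(-\log D) \ot \cL$ is generated by its sections, and take $\xi$ general. Consider the stratum of points that lie on $D_i$ exactly for $i \in J$. In local coordinates that include these $t_i$, write
\[
\xi = \sum_{i \in J} h_i t_i \partial_i + \sum_{l \notin J} h_l \partial_l.
\]
By Bertini's theorem, the $h_l$ have finitely many common zeros on the stratum, these zeros are simple, and no $h_i$ with $i \in J$ vanishes at them. So $Z$ is finite, and the components of $\xi$ generate the maximal ideal at each $z \in Z$.

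Near $z$, a summand of \eqref{local} with $J_j \ne \emptyset$ gives an exact complex, because $h_i$ is a unit for $i \in J_j$. A summand with $J_j = \emptyset$ gives a Koszul resolution of $k(z)$. Hence $\HH^0_z(Y,C)$ is the transfer, along a $k$-linear map $k(z) \to k$, of the form
\[
\bigoplus_{J_j = \emptyset} \qf{u_j(z)}.
\]
This form is the image of $q$ under the homomorphism $W(k(Y)) \to W(k(z))$ obtained by taking first residues successively along the local coordinates at $z$. It is therefore hyperbolic, and Lemma \ref{loc.lem} finishes the proof.
\end{proof}

\section{Induction} \label{induction}

The character formula below is the one for Segal's induction of representations of compact groups \cite{Seg}. What matters here is that negligibility is preserved.

\begin{prop} \label{ind.prop}
Let $S$ be a reductive $\Q$-subgroup of $G^+$, not necessarily connected, that contains $T$ and $\theta$. If $y \in W(S)$ is negligible, there is a negligible $x \in W(G^+)$ with
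\[
\ch x = \sum_{w \in \cW^+/\cW_S} w(\ch y).
\]
\end{prop}

\begin{proof}
Represent $y$ by $(V,q)$. The variety $Y^\circ := G^+/S$ is smooth, affine and geometrically irreducible, of even dimension $n = 2r$. It carries the vector bundle associated with $V$, with a nondegenerate form.

\smallskip
\emph{Step 1: a compactification.}
Embed $V$ in a representation of $G^+$. This gives an equivariant map from $Y^\circ$ to a Grassmannian, so the bundle extends to some equivariant projective compactification of $Y^\circ$. Resolve the singularities. Twist the bundle by a negative multiple of the boundary so that $q$ becomes regular. Then principalize the product of the ideals of minors of $q$ and the ideal of the boundary. Functorial resolution and principalization \cite[Ch.~3]{Kol} do this equivariantly and without changing $Y^\circ$. Finally, blow up the strata of the boundary in order of increasing dimension.

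We obtain an equivariant tame form $\cS$ on a pair $(Y,D)$ as in \S\ref{euler}, with $Y \setminus D = Y^\circ$. The last step ensures that each $D_i$ is $G^+$-stable. Put $x := I(\cS) \in W(G^+)$.

\smallskip
\emph{Step 2: $x$ is negligible.}
Let $E$ be a $G^+$-torsor over $k$, and twist $Y$, $D$ and $\cS$ by $E$. We get a tame form $\cS_E$ with $I(\cS_E) = x(E)$. The twisted variety contains $E/S$ as a dense open subset. The generic fiber of $\cS_E$ is $y(E')$, where the $S$-torsor $E'$ is the generic fiber of $E \to E/S$. So $x(E) = 0$ by Lemma \ref{van.lem}.

\smallskip
\emph{Step 3: localization.}
We use a vector field, as in \cite{CL}. Take $\cL = \mathcal{O}_Y$, and let $\xi$ come from a general rational element of the Lie algebra of $T$. It is tangent to $D$, and $Z$ is the fixed locus $Y^T$, which is smooth. The torus acts on $C$. As $\theta$ sends $\xi$ to $-\xi$, we let it act on $C^{-p}$ by $(-1)^{p-r}$ times its natural action. This commutes with the differential, preserves the pairing, and is the natural action on $C^{-r}$. By Lemma \ref{loc.lem} for the group $T \rtimes \qf{\theta}$, we have $\ch x = \ch \HH^0(Y,C)$.

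The fixed points in $Y^\circ$ are the rational points $z = n_w S$ for $w \in \cW^+/\cW_S$, and $\theta$ fixes each of them. The weights of $T$ on the tangent space at $z$ are $r$ pairs of opposite roots. So $z$ is a simple zero of $\xi$, and its Jacobian determinant is $(-1)^r$ times a square. The group $\HH^0_z(Y,C)$ is the fiber $\cS_z$. Its form is given by the Grothendieck residue, so it is $q$ divided by the Jacobian determinant, up to a constant depending only on $n$; compare \cite[\S2]{BW}. Since $n_w$ commutes with $\theta$, the point $z$ contributes $\qf{a}\, w(\ch y)$, where $a \in \Q^\times$ does not depend on $w$.

\smallskip
\emph{Step 4: the boundary contributes zero.}
Every other component $Z'$ of $Z$ lies in some $D_i$. The torus acts on the normal bundle of $D_i$ along $Z'$ through a single weight. This weight is not zero, for otherwise the tangent space of $Z'$, which is the $T$-fixed part of that of $Y$, would not be contained in the tangent space of $D_i$. Since $\theta$ preserves $D_i$ and inverts $T$, it follows that $\theta Z' \ne Z'$.

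Consequently $b$ vanishes identically on $\HH^0_{Z'}$ and on $\HH^0_{\theta Z'}$. Their sum is hyperbolic in every weight and contributes zero. Replacing $x$ by $\qf{a}x$ completes the proof.
\end{proof}

\section{Trace forms} \label{trace}

Our negligible elements come from central simple algebras. Let $S$ be as in Proposition \ref{ind.prop}. Suppose that $S$ acts by algebra automorphisms on $\End(V_1 \oplus V_2)$, fixing the projections onto the rational vector spaces $V_1$ and $V_2$. Then $\theta$ acts as conjugation by an operator $u$ whose square is a scalar $\delta$. The action of $T$ comes from gradings $V_i = \bigoplus V_{i,\eta}$ with $\eta \in X \ot \Q$, determined up to a common translation. We normalize them so that $uV_{i,\eta} = V_{i,-\eta}$.

\begin{lem} \label{trace.lem}
If $\dim V_1 = \dim V_2$, then $\sum_\eta (\dim V_{1,\eta} - \dim V_{2,\eta})\, e^{2\eta}$ is the character of a negligible element of $W(S)$.
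\end{lem}

\begin{proof}
Let $\tau_i \in W(S)$ be $\End(V_i)$ with the form $\tr(aa')$. The twists of $\End(V_1)$ and $\End(V_2)$ by a torsor are corners of one central simple algebra, so they are Brauer equivalent. Having the same degree, they are isomorphic. Thus $\tau_1 - \tau_2$ is negligible.

The form $b(a,a') = \tr(aua'u^{-1})$ pairs $\Hom(V_{i,\eta'},V_{i,\eta})$ with $\Hom(V_{i,-\eta},V_{i,-\eta'})$. The terms with $\eta' \ne -\eta$ therefore add up to a hyperbolic form in each weight. If $\eta' = -\eta$, the weight is $2\eta$, and the map $a \mapsto au$ identifies $b$ with $\delta^{-1}$ times the trace form of $\End(V_{i,\eta})$. The trace form of the $m \times m$ matrices has Witt class $m\qf{1}$. Hence $\qf{\delta}(\tau_1 - \tau_2)$ has the stated character.
\end{proof}

\begin{lem} \label{sub.lem}
Let $\Psi$ be a closed root subsystem of $\Phi$, and let $\nu \in X$ be such that $\qf{\nu,\alpha^\vee}$ is even for all $\alpha \in \Psi$. Let $f = \sum a_\mu m_\mu \in K$. Suppose that each $\mu$ in this sum lies in $\nu + 2X$, and that its stabilizer in $\cW^+$ is contained in $\pm\cW(\Psi)$. Then $f$ is the character of a negligible element of $W(G^+)$.
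\end{lem}

\begin{proof}
Let $H \supseteq T$ be the connected reductive subgroup with roots $\Psi$, and put $S := H\qf{\theta}$, so that $\cW_S = \pm\cW(\Psi)$. Write $m^S_\mu$ for the $\cW_S$-orbit sums. The hypothesis on stabilizers gives $m_\mu = \sum_{w \in \cW^+/\cW_S} w\,m^S_\mu$. In particular, the coefficients of $\sum a_\mu m^S_\mu$ add up to zero. By Proposition \ref{ind.prop} and Lemma \ref{trace.lem}, it suffices to write $\sum a_\mu m^S_{\mu/2}$ as the difference of the ordinary characters of two spaces $V_1$, $V_2$ as above.

By the hypothesis on $\nu$, there is a central cover $H' \to H$ of split groups with character lattice $X + \Z\nu/2$. For dominant $\eta \in \nu/2 + X$, let $V(\eta)$ be the simple $H'$-module of highest weight $\eta$. The group $H$ acts on the endomorphism algebra of any direct sum of these modules, and their characters span the $\cW(\Psi)$-invariants in $\Z[\nu/2 + X]$. If $\theta \in H$, we are done.

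Otherwise $S = H \rtimes \qf{\theta}$, and $\vartheta$ lifts to an involution of $H'$. Let $\widetilde V(\eta)$ be $V(\eta)$ if this module is self-dual, and $V(\eta) \oplus V(\eta)^\vartheta$ if it is not. The characters of these modules span the $\cW_S$-invariants. Each has an operator $u$ that induces $\vartheta$, with $u^2$ a scalar $\delta_\eta$. It remains to make all the $\delta_\eta$ equal, for then $S$ acts on the endomorphisms of any direct sum.

If $V(\eta)$ is not self-dual, $\delta_\eta$ can be given any nonzero value. So we must show that the square class of $\delta_\eta$ is the same for all self-dual $V(\eta)$. Let $h \in H'(\Q)$ represent the longest element of $\cW(\Psi)$, and put $t := \vartheta(h)h$, an element of the maximal torus. The operator $uh$ preserves the highest weight line and $(uh)^2 = \delta_\eta t$. Hence $\delta_\eta \eta(t)$ is a square.

Let $\eta'$ be another such weight. Then $\zeta := \eta - \eta'$ lies in $X$ and is fixed by $\theta h \in G^+(\Q)$. The simple $G$-module with extreme weight $\zeta$ is self-dual, so it is a $G^+$-module. The element $\theta h$ acts on its line of weight $\zeta$, and $(\theta h)^2$ is the image of $t$. So $\zeta(t)$ is a square, and so is $\delta_\eta\delta_{\eta'}$.
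\end{proof}

\section{Proof of Theorems \ref{REP} and \ref{OTHER}} \label{rep.pf}

We first prove Proposition \ref{KEY} in characteristic zero.

\smallskip
\emph{Case 1: simply laced groups and $G_2$.}
Fix $\nu \in c$, and let $\Phi(\nu)$ be the set of roots $\alpha$ with $\qf{\nu,\alpha^\vee}$ even. Every $\cW^+$-orbit of weights in $c$ meets $\nu + 2X$. We claim that the stabilizer of any $\mu \in \nu + 2X$ lies in $\pm\cW(\Phi(\nu))$.

In case (I), the stabilizer is generated by reflections in roots orthogonal to $\mu$, and these roots belong to $\Phi(\nu)$. In case (II), we have $X = \Z\Phi$. The stabilizer of the point $\nu/2$ in the affine Weyl group $\cW \ltimes X$ is generated by reflections \cite[V.3.3]{Bou}. So the stabilizer in $\cW$ of the whole coset $\nu + 2X$ is $\cW(\Phi(\nu))$, which proves the claim.

Lemma \ref{sub.lem} now handles $K_c$ whenever $\Phi(\nu)$ is closed. This is always so if $\Phi$ is simply laced, whether or not $G$ is simple. It is also so for $G_2$, where $\Phi(\nu)$ is $\Phi$ or has type $A_1 \times A_1$.

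\smallskip
The remaining groups fall under (I), so we may identify elements of $W(G)$ with their characters. Say that $\mu$ \emph{reduces to} $\mu'$ if $|\cW\mu|/|\cW\mu'| = a/a'$ with $a'$ odd and $a'm_\mu - a\,m_{\mu'}$ is negligible. Witt rings of fields have no odd torsion \cite[Ch.~VIII]{Lam}. Hence this relation is transitive, and to handle $K_c$ it suffices to find one weight to which all weights in $c$ reduce. We use the usual coordinates $\ep_i$, and put $\omega_j := \ep_1 + \dots + \ep_j$.

\smallskip
\emph{Case 2: type $B_n$.}
If $\nu$ has half-integral coordinates, then $\Phi(\nu)$ consists of long roots and is closed, so the argument of Case 1 applies. It also applies to the class of $0$.

Let $\nu \in \Z^n$. After applying $\cW$, its coordinates are nonnegative and exactly the first $j$ are odd. Then $\nu \in \omega_j + 2X$, and the stabilizer of $\nu$ lies in that of $\omega_j$. By Lemma \ref{sub.lem} with $\Psi = D_j \times B_{n-j}$, the weight $\nu$ reduces to $\omega_j$. This settles the adjoint group.

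For $G = \Spin(U)$, the weights $\omega_j$ and $\omega_{n-j}$ lie in the same class. We must still reduce $\omega_{n-j}$ to $\omega_j$ for $0 < j < n-j$. Write $U = U_1 \perp U_2$, where $U_1$ has the weights $\pm\ep_1, \dots, \pm\ep_j$, and let $S$ be the stabilizer of $U_1$. The even Clifford algebra $C_0(U)$ is the tensor product of $C_0(U_2) = \End(P_2)$ and its centralizer $\End(P_1)$. So each $g \in S$ acts on the spin module $P_1 \ot P_2$ as some $g_1 \ot g_2$. If we require $g_2$ to preserve the bilinear form belonging to the canonical involution of $C_0(U_2)$, then $(g_1,g_2)$ is determined up to a common sign.

We may therefore apply Lemma \ref{trace.lem}, taking $V_1 = P_2$ and for $V_2$ the sum of $2^{n-2j}$ copies of $P_1$. The weights of $P_1$ are $\frac12(\pm\ep_1 \pm \dots \pm \ep_j)$, and those of $P_2$ are $\frac12(\pm\ep_{j+1} \pm \dots \pm \ep_n)$. As $\cW_S = \cW(B_j) \times \cW(B_{n-j})$, Proposition \ref{ind.prop} shows that $m_{\omega_{n-j}} - 2^{n-2j} m_{\omega_j}$ is negligible. This is the required reduction.

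\smallskip
\emph{Case 3: type $C_n$.}
Here $\theta^2 = 1$ forces $G$ to be adjoint, so $X$ consists of the vectors in $\Z^n$ with even sum. If all coordinates of $\nu$ are even, then $\Phi(\nu) = \Phi$. Otherwise, we may assume that the first $j > 0$ coordinates are $\equiv 1 \bmod 4$ and the others are even. The stabilizer of $\nu$ lies in that of $\omega_j$, which is $\cW(\Psi)$ for $\Psi = A_{j-1} \times C_{n-j}$.

If an even number of coordinates are $\equiv 2 \bmod 4$, then $\nu \in \omega_j + 2X$, and $\nu$ reduces to $\omega_j$ by Lemma \ref{sub.lem}. If not, then $\nu \in \omega' + 2X$ for $\omega' := \omega_j + 2\ep_{j+1}$. In that case some absolute value $\equiv 2 \bmod 4$ occurs an odd number $i$ of times among the coordinates. So $|\cW(\Psi)\nu|$ is divisible by
\[
2\binom{n-j}{i} = \frac{2(n-j)}{i}\binom{n-j-1}{i-1}.
\]
Since $|\cW(\Psi)\omega'| = 2(n-j)$, the same lemma shows that $\nu$ reduces to $\omega'$.

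It remains to reduce $\omega'$ to $\omega_j$. Consider the subgroups
\[
S := (\Sp_{2j} \times \Sp_2 \times \Sp_{2(n-j-1)})/{\pm 1} \quad \supseteq \quad S_1 := \SL_2^n/{\pm 1}.
\]
Both satisfy (I) with the same $\theta$. Let $y \in W(S)$ have character
\[
(e^{2\ep_{j+1}} + e^{-2\ep_{j+1}} - 2) \prod_{i \le j} (e^{\ep_i} + e^{-\ep_i}).
\]
This character vanishes when exponents are read modulo $2X$, because $4\ep_1 \in 2X$ and $\pm 2\ep_{j+1} \equiv 2\ep_1$. By Case 1, the restriction of $y$ to $S_1$ is negligible. An $S$-torsor is given by a quaternion algebra and two hermitian forms over it. These forms can be diagonalized, so the torsor comes from $S_1$. Thus $y$ is negligible. By Proposition \ref{ind.prop}, so is $m_{\omega'} - 2(n-j)m_{\omega_j}$, as required.

\smallskip
\emph{Case 4: type $F_4$.}
The subgroup $S = \Spin_9$ satisfies (I) with the same $\theta$ and $X$. So an element of $K$ restricts to a negligible element of $W(S)$ by Case 2. Every $G$-torsor comes from $N_G(T)$, because the twisted group has a maximal torus. As $\cW_S$ has index $3$ in $\cW$, the torsor comes from $S$ after a field extension of odd degree. Such extensions are injective on Witt rings by Springer's theorem \cite[Ch.~VII]{Lam}. This proves Proposition \ref{KEY} over $\Q$.

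\smallskip
We now deduce the theorems. For $\mu \in c$, the element $m_\mu - (|\cW^+\mu|/g_c) \ch\beta_c$ lies in $K$. Also $\ch q_\la = \sum [\la:\mu] m_\mu$, summed over representatives of the $\cW^+$-orbits. Hence the character of
\[
q_\la - \sum_c \sum_{\mu \in c} \frac{|\cW^+\mu|}{g_c}\, [\la:\mu]\, \beta_c
\]
is a $W(k_0)$-linear combination of elements of $K$. By Proposition \ref{KEY} and Lemma \ref{ch.lem}, this element is a negligible element plus a multiple of $1+s$. Twisting by $E$ gives the formulas in Theorems \ref{REP} and \ref{OTHER}.

For the linear independence, let $t \in T(\Q)$ satisfy $t^2 = 1$. Let $E_t$ be the real torsor whose cocycle sends complex conjugation to $t\theta$. The twist of $(V,q)$ by $E_t$ is isomorphic to $q(v,t\theta v')$, whose class is $\sum \mu(t)[V_\mu,b]$. So $\beta_c(E_t)$ has signature
\[
\frac{g_c}{|c|} \sum_{\bar\mu \in c} \bar\mu(t),
\]
where $\bar\mu$ runs over the orbit $c \subseteq X/2X$. These functions of $t$ are linearly independent, since distinct characters are. \qed

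\section{Theorems \ref{REP} and \ref{OTHER} in odd characteristic} \label{charp}

Let $k$ have characteristic $p > 2$. Lemma \ref{ch.lem} and the deduction of the formulas from Proposition \ref{KEY} did not use characteristic zero. So we only need to prove Proposition \ref{KEY} over $\mathbb{F}_p$.

Given $f \in K$, take a negligible orthogonal representation $(V,q)$ over $\Q$ with character $f$. Choose a $G^+$-stable $\Z_{(p)}$-lattice on which $q$ is integral. Applying \eqref{lattice} to it gives a stable lattice $M$ with $pM^\sharp \subseteq M \subseteq M^\sharp$. Then $\overline V := M/pM^\sharp$ is an orthogonal representation over $\mathbb{F}_p$, and its form is the first residue of $q$ at $p$. As $\theta M = M$, the same is true of $b$ on each weight space. The coefficients of $f$ are integers, so $\ch \overline V = f$.

Let $O$ be a complete discrete valuation ring with uniformizer $p$ and residue field $k$. Since $G^+$ is smooth, every torsor $E$ over $k$ lifts to a torsor over $O$ \cite[XXIV.8.1]{SGA3}. Twisting $M$ by the lift shows that $\overline V(E)$ is the first residue of a twist of $V$ over $O[1/p]$. That twist is hyperbolic, so $\overline V$ is negligible. \qed

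\section{Examples} \label{examples}

In the examples after the first, the characteristic is zero.

\begin{eg}[$\PGL_2$]
There is one nonzero class $c$. It has $g_c = 2$, and $\ch\beta_c = m_\alpha$ for $\alpha$ a root. The $3$-dimensional representation has character $m_\alpha + \qf{2}$, so its form has determinant $2$. Its twist is therefore $\qf{2}(Q-1)$, and $\beta_c = \qf{2}(Q-2)$.

For the highest weight $n$, with $n$ even, we have $[n:n-2i] = \qf{\binom{n}{i}}$, read as $0$ if the binomial coefficient vanishes in $k$. Let $\phi^\even$ and $\phi^\odd$ be the sums of these classes over the even and the odd $i < n/2$. When $4$ divides $n$, Theorem \ref{REP} gives
\[
q_n(E) = \qf{\tbinom{n}{n/2}} + 2\phi^\even + \qf{2}(Q-2)\,\phi^\odd.
\]
When $n \equiv 2 \bmod 4$, the forms $\phi^\even$ and $\phi^\odd$ change places. Substituting the identity in \cite[Th.~B]{Ga1} yields the Witt class in \cite[Th.~A]{Ga1}.
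\end{eg}

\begin{eg}[$\SO_{2n+1}$]
A torsor is a form $q$ of dimension $2n+1$ and determinant $1$. The classes are those of $\omega_0, \dots, \omega_n$, and we may take $\ch\beta_j = m_{\omega_j}$. The standard representation has character $m_{\omega_1} + \qf{2}$ and twists to $\qf{2}q$. Taking exterior powers gives
\[
(1 + \qf{2}t) \sum_{j=0}^n \beta_j(E)\, t^j (1+t^2)^{n-j} = \sum_i \qf{2}^i \bigl({\textstyle\bigwedge^i} q\bigr)\, t^i,
\]
which determines the $\beta_j(E)$ recursively.
\end{eg}

\begin{eg}[$G_2$ and $F_4$]
For $G_2$ there is one nonzero class, with $g_c = 6$. The $7$-dimensional representation has character $m_\alpha + \qf{2}$ for $\alpha$ a short root. Comparing determinants as before, we get $\beta_c = \qf{2}(\phi_3 - 2)$, where $\phi_3$ is the octonion norm.

For $F_4$, the two nonzero classes contain the short and the long roots, and both have $g_c = 24$. We have
\[
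q_{26} = \beta_{\mathrm{short}} + \qf{2,6}, \qquad q_{52} = \beta_{\mathrm{long}} + \qf{2}\beta_{\mathrm{short}} + 4.
\]
Here $q_{26}$ is the form $\tr(x^2)$ on the trace zero elements of the Albert algebra, and the Killing form is $-18\,q_{52}$. The formulas for these two forms in \cite[\S22, \S27]{Se} give
\[
\beta_{\mathrm{short}} = \qf{2}(\phi_5 - \phi_3), \qquad \beta_{\mathrm{long}} = 4(\phi_3 - 2),
\]
where $\phi_3$ and $\phi_5$ are the Pfister forms of the Albert algebra.
\end{eg}

\begin{eg}[$E_8$]
Let the roots have norm $2$. The two nonzero classes consist of $120$ and $135$ cosets, represented by the $240$ vectors of norm $2$ and the $2160$ vectors of norm $4$. Every nonzero $\cW$-orbit in $X$ has size divisible by $16$, so the numbers $g_c$ are $240$ and $2160$. We take for $\beta_1$ and $\beta_2$ the elements whose characters are these two orbit sums.

Then $\beta_1 = q_{248} - 8$. If $\varpi$ is the highest weight of the $3875$-dimensional representation and $\alpha$ is a root, then $\beta_2 = q_{3875} - [\varpi:\alpha]\beta_1 - [\varpi:0]$. For every $\la$ and every torsor,
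\[
q_\la = \sum_{\mu \in 2X} [\la:\mu]
+ \beta_1 \sum_{\substack{\mu \text{ dominant} \\ (\mu,\mu) \equiv 2\ (4)}} \frac{|\cW\mu|}{240}[\la:\mu]
+ \beta_2 \sum_{\substack{\mu \notin 2X \text{ dominant} \\ (\mu,\mu) \equiv 0\ (4)}} \frac{|\cW\mu|}{2160}[\la:\mu].
\]
By Lemma \ref{ch.lem}, products of the $q_\la$ are linear combinations of the $q_\la$. So the whole ring of invariants that they generate is spanned by $1$, $q_{248}$ and $q_{3875}$.
\end{eg}

\begin{thebibliography}{SGA3}

\bibitem[BW]{BW} T.~Bachmann and K.~Wickelgren, \emph{$\mathbb{A}^1$-Euler classes: six functors formalisms, dualities, integrality and linear subspaces of complete intersections}, arXiv:2002.01848.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[CL]{CL} J.~B. Carrell and D.~I. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. \textbf{21} (1973), 303--309.

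\bibitem[Ga1]{Ga1} S.~Garibaldi, \emph{Orthogonal representations of twisted forms of $\SL_2$}, arXiv:math/0702731.

\bibitem[Ga2]{Ga2} S.~Garibaldi, \emph{$E_8$, the most exceptional group}, Bull. Amer. Math. Soc. \textbf{53} (2016), 643--671.

\bibitem[Gar]{Gar} N.~Garrel, \emph{Witt invariants of quaternionic forms}, arXiv:2504.08920.

\bibitem[KVX]{KVX} D.~Kalinov, D.~A. Vogan, Jr., and C.~Xu, \emph{Signatures for finite-dimensional representations of real reductive Lie groups}, arXiv:1809.03533.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Lam]{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

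\bibitem[LR]{LR} M.~Levine and A.~Raksit, \emph{Motivic Gauss--Bonnet formulas}, Algebra Number Theory \textbf{14} (2020), 1801--1851.

\bibitem[Ne]{Ne} G.~Nebe, \emph{Symmetrizations of quadratic and Hermitian forms}, J. Algebraic Combin. \textbf{61} (2025), article 29.

\bibitem[Seg]{Seg} G.~Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES \textbf{34} (1968), 113--128.

\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomological invariants, Witt invariants, and trace forms}, in: Cohomological invariants in Galois cohomology, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Ti]{Ti} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

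\bibitem[Zi]{Zi} M.~Zibrowius, \emph{Symmetric representation rings are $\lambda$-rings}, arXiv:1308.0796.

\end{thebibliography}
\end{document}
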